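\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\eps{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Var}{Var}

\title{Limit Theorems for Lempel--Ziv Parsing\\ in Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We show that the Lempel--Ziv complexity of a hidden Markov chain follows its
log-likelihood. The centered number of phrases, multiplied by $\log n$, differs
from the centered negative log-likelihood by $O(\sqrt{n/\log n})$ in every $L^q$.
The hidden chain need only be irreducible and aperiodic. When the log-likelihood
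has positive asymptotic variance, this gives the asymptotic variance, a central
limit theorem and a law of the iterated logarithm for the complexity. For uniform
i.i.d.\ letters we prove a central limit theorem on a smaller scale. We also prove
the approximation for the 1978 Lempel--Ziv parsing of Markov chains with positive
transition probabilities. This extends the central limit theorem of Jacquet and
Szpankowski from memoryless to Markov sources.
\end{abstract}

\section{Main Results and Related Work} \label{main}

Let $Y=(Y_t: t\in\mathbb{Z})$ be a stationary Markov chain on a finite set, with
transition matrix $\Delta$. Let $Z$ be the hidden Markov chain obtained by sending
$Y$ through a memoryless channel with matrix $\Pi$ and finite output alphabet $\cZ$.
We write $Z_s^t=(Z_s,\dots,Z_t)$, and $p(w)=P(Z_1^{|w|}=w)$ for a word $w$ of length
$|w|$. Logarithms are natural, $H$ is the entropy rate of $Z$, and
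$$
S_n=-\log p(Z_1^n)-nH .
$$
For strictly positive $\Pi$, Han~\cite{han} proved a central limit theorem (CLT), an
almost sure invariance principle and a law of the iterated logarithm (LIL) for the
log-likelihood and its derivatives. Among his motivations were the estimation of $H$
and coding at finite block length. The log-likelihood, however, can be evaluated only
when the model is known. Without the model, the standard way to estimate $H$ or to
compress $Z$ is Lempel--Ziv parsing. Our subject is the limit theory of that parsing.

Put $t_0=0$, and let $t_{j+1}$ be the least $t>t_j$ such that $Z_{t_j+1}^t$ is not a
subword (a block of consecutive letters) of $Z_1^{t-1}$. The words
$Z_{t_j+1}^{t_{j+1}}$ are the \emph{phrases}, and
$$
c_n=\#\{j\ge0: t_j<n\}
$$
is the \emph{Lempel--Ziv complexity} of $Z_1^n$~\cite{lz76}. For example,
$0001101001000101$ is parsed as $0\cdot001\cdot10\cdot100\cdot1000\cdot101$. This is
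the parsing of the 1977 algorithm~\cite{lz77} with an unbounded window. In the 1978
algorithm~\cite{lz78}, each phrase is instead the shortest prefix of the remaining text
that is not an earlier \emph{phrase}. We write $c_n'$ for the number of these phrases
that begin in $Z_1^n$.

We use two conditions.
\begin{enumerate}
\item[(I)] $\Delta$ is irreducible and aperiodic, and $Z$ is not almost surely constant.
\item[(II)] $\sigma^2=\lim_{n\to\infty}\Var(S_n)/n$ is positive. (The limit exists under
(I), by Lemma~\ref{info}.)
\end{enumerate}
Nothing is assumed about $\Pi$, so ordinary Markov chains and functions of them are
included. Our first theorem compares the complexity with the log-likelihood along the
same sample path.

\begin{thm} \label{HMM-approx}
Assume Condition (I). Then $Ec_n=Hn/\log n+O(n/\log^2n)$. For every $q<\infty$ there is
$C$ such that, for all $N\ge2$,
\begin{equation} \label{approx}
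\Big\|\max_{N\le n\le2N}\Big|c_n-Ec_n-\frac{S_n}{\log n}\Big|\,\Big\|_q
\le\frac{C\sqrt N}{(\log N)^{3/2}} .
\end{equation}
Moreover, for every $\eps>0$, almost surely
$$
(c_n-Ec_n)\log n=S_n+O\big(\sqrt n\,(\log n)^{-1/2+\eps}\big).
$$
\end{thm}

The first-order law $c_n\log n/n\to H$ is classical; see \cite{lz76,ow93}. Bounds on the
redundancy of the associated codes, such as those of Savari~\cite{sa98}, are within
logarithmic factors of $n$ and so do not reach the scale $\sqrt n$. Theorem~\ref{HMM-approx}
does reach it. If a code spends a deterministic number $\log n+O(\log\log n)$ of nats on
each phrase, then its excess over the ideal length $-\log p(Z_1^n)$ is deterministic up
to $O(\sqrt{n/\log n})$.

The next two theorems are the CLT and the LIL.

\begin{thm} \label{HMM-CLT}
Assume Conditions (I) and (II). Then $\Var c_n\sim\sigma^2n/\log^2n$, and
$$
\frac{(c_n-Ec_n)\log n}{\sigma\sqrt n}\Longrightarrow\mathcal N(0,1).
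$$
\end{thm}

\begin{thm} \label{HMM-LIL}
Assume Conditions (I) and (II). Then
$$
\limsup_{n\to\infty}\frac{(c_n-Ec_n)\log n}{\sqrt{2\sigma^2n\log\log n}}=1\qquad\mbox{a.s.}
$$
\end{thm}

For $S_n$ itself such results go back to Yushkevich~\cite{yu53}, Ibragimov~\cite{ib62},
and Philipp and Stout~\cite{ps75}; see also \cite{ha12,han}. CLTs for the length of a
\emph{single} match, and for recurrence and waiting times, were proved by
Wyner~\cite{wy97} and Kontoyiannis~\cite{ko98}. Variance estimators for $c_n$ were
proposed in \cite{ak06}. We know of no earlier CLT for $c_n$, even for independent
letters. The difficulty is that $c_n$ involves about $n/\log n$ matches, all against the
same random text, each starting where the previous one stopped.

Condition (II) fails exactly when $Z$ has maximal entropy on its support
(Theorem~\ref{alt}). The basic example is the uniform i.i.d.\ source, for which $S_n=0$.
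It has a CLT on a smaller scale.

\begin{thm} \label{uniform}
Let the $Z_t$ be independent and uniform on $r\ge2$ letters. For $t>0$, let $V(t)$ be the
variance of the integer-valued random variable with distribution function
$\ell\mapsto\exp(-tr^{-\ell})$, $\ell\in\mathbb Z$, and put
$$
s_n^2=\frac1{(\log_rn)^3}\sum_{t=1}^nV(t).
$$
Then $\Var c_n\sim s_n^2$ and $(c_n-Ec_n)/s_n\Longrightarrow\mathcal N(0,1)$.
\end{thm}

The function $V$ is continuous and positive, and $V(rt)=V(t)$. Hence $s_n^2$ has order
$n/\log^3n$, and the error term in (\ref{approx}) cannot be improved in general. In the
setting of \cite{han}, Theorems~\ref{HMM-CLT} and~\ref{uniform} together cover every source.

\begin{co} \label{all}
Assume Condition (I), and suppose that $\Pi$ is strictly positive or that $Z$ is i.i.d.
Then $(c_n-Ec_n)/\sqrt{\Var c_n}\Longrightarrow\mathcal N(0,1)$.
\end{co}

Our last theorem concerns the 1978 parsing.

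\begin{thm} \label{LZ78}
Let $Z$ be a stationary Markov chain of finite order on at least two letters, with all
transition probabilities positive. Then (\ref{approx}) holds with $c_n'$ in place of
$c_n$. Unless $Z$ is uniform i.i.d., the conclusions of Theorems~\ref{HMM-CLT}
and~\ref{HMM-LIL} also hold for $c_n'$.
\end{thm}

The CLT for $c_n'$ was proved by Aldous and Shields~\cite{as88} for fair coin tossing,
and by Jacquet and Szpankowski~\cite{js95,js14} for memoryless sources. For Markov
sources there are limit laws for the length of a typical phrase~\cite{jst01} and for tries
built from independent strings~\cite{lns13}. The closest work is \cite{js20}, which obtains
large deviation estimates and the redundancy, and records the CLT for Markov sources as
open. Theorem~\ref{LZ78} proves it for positive transition probabilities.

Two cases are not settled here: the 1978 parsing of a general hidden Markov chain, and the
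limit law of $c_n$ when $\sigma=0$ and the source is not i.i.d.

\section{Limit Theorems under an Exponential Mixing Condition} \label{general}

The results on $c_n$ use the hidden Markov structure only through mixing. Let
$Z=(Z_t:t\in\mathbb Z)$ now be any stationary process over a finite alphabet $\cZ$ that is
not almost surely constant. Define $p$, $H$, $S_n$ and $c_n$ as before, and let
$\cF_t=\sigma(Z_{-\infty}^t)$. We consider the following conditions.
\begin{enumerate}
\item[(a)] [exponential $\psi$-mixing] There are $C>0$ and $0<\lambda<1$ such that, for all
$k\ge1$, $A\in\cF_0$ and $A'\in\sigma(Z_k^\infty)$,
$$
|P(A\cap A')-P(A)P(A')|\le C\lambda^kP(A)P(A').
$$
\item[(b)] $\sigma^2=\lim_{n\to\infty}\Var(S_n)/n$ is positive.
\end{enumerate}
Unlike \cite{han}, we assume neither a lower bound on conditional probabilities nor that
they forget the remote past at any given rate.

\begin{thm} \label{gen-approx}
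Under Condition (a), all conclusions of Theorem~\ref{HMM-approx} hold.
\end{thm}

\begin{thm} \label{gen-CLT}
Under Conditions (a) and (b), the conclusions of Theorems~\ref{HMM-CLT} and~\ref{HMM-LIL} hold.
\end{thm}

The proof measures phrases by their information content rather than their length. A phrase
near time $N$ has length fluctuating by about $\sigma\sqrt{\log N}$, but it carries
$\log N+O(1)$ nats. So the count of phrases is the total information divided by the mean
information per phrase, up to small noise. To make this precise enough, we need a bound,
uniform over dictionaries, on the effect of the past on all later phrases. This is
Lemma~\ref{poisson}, and it comes from the monotonicity of greedy parsing.

\section{Proofs of the Theorems in Section~\ref{general}}

\subsection{Key Lemmas}

Condition (a) is assumed throughout this section. Fix $q\ge4$. The positive constants $C$
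and $\kappa$, and the constants in $O(\cdot)$, depend only on $q$ and the law of $Z$, and may
change from line to line. The integer $N$ is large.

For a past $x=(\dots,x_{-1},x_0)$, let $P^x$ be the law of $Z_1^\infty$ given
$Z_{-\infty}^0=x$, with expectation $E^x$ and word probabilities $p^x(w)$. Let $xw$ be the past
obtained by appending $w$. By (a), every nonnegative integrable function $f$ of $Z_k^\infty$,
$k\ge1$, satisfies
\begin{equation} \label{mix}
|E^xf-Ef|\le C\lambda^kEf .
\end{equation}
In particular $p^x(w)\le Cp(w)$. Also $P(A\cap A')\le CP(A)P(A')$ when $A$ and $A'$ depend on
disjoint intervals. Statements about $x$ are meant for almost every $x$. Only countably many
null sets occur, so these statements hold for all the pasts $Z_{-\infty}^t$ at once, and hence
at stopping times. We often use the inequalities of Doob and Burkholder: for martingale
differences $\xi_i$,
\begin{equation} \label{burk}
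\Big\|\max_k\Big|\sum_{i\le k}\xi_i\Big|\Big\|_q
\le C\Big\|\Big(\sum_i\xi_i^2\Big)^{1/2}\Big\|_q\le C\Big(\sum_i\|\xi_i\|_q^2\Big)^{1/2}.
\end{equation}

The first lemma collects standard estimates. For its third part compare \cite{gs97}.

\begin{lem} \label{words}
\begin{enumerate}
\item There is $\theta<1$ such that $p(ww')\le C\theta^{|w'|}p(w)$ for all words $w,w'$.
\item For every $f:(0,\infty)\to[0,\infty)$ and $s>0$,
$$
\sum_{w:\,p(w)>0}p(w)f(sp(w))\le C\sum_{k\in\mathbb Z}\ \sup_{2^k<y\le2^{k+1}}f(y).
$$
\item $P(w\mbox{ is not a subword of }Z_1^t)\le Ce^{-\kappa tp(w)}$.
\item Let $R_N$ be the least $\ell$ such that the words $Z_{t+1}^{t+\ell}$, $0\le t\le2N$, are
distinct. Then $P(R_N>\ell)\le CN^2\theta^\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $p_*<1$ be the largest probability of a letter, and choose $g$ with
$(1+C\lambda^g)p_*<1$. Prescribing every $g$-th letter shows that $p(w')\le C\theta^{|w'|}$.
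Now use $p(ww')\le Cp(w)p(w')$.

2. For $y>0$, the sum of $p(w)$ over words with $y<p(w)\le2y$ is the expected number of $\ell$
with $y<p(Z_1^\ell)\le2y$. By Part 1 this number is at most $C$.

3. Assume $p(w)>0$, and let $\xi$ count the occurrences of $w$ starting at $1,\dots,k$. At lag
$1\le i<|w|$, two occurrences have joint probability at most $C\theta^ip(w)$. At lag $i\ge|w|$,
their covariance is at most $C\lambda^{i-|w|}p(w)^2$. Thus $\Var\xi\le Ckp(w)$, and
$P(\xi=0)\le C/(kp(w))$. Take $k=\lceil A/p(w)\rceil$, with $A$ a large constant. Since
$|w|p(w)\le C$, the window involved has length at most $C/p(w)$. By (\ref{mix}), it misses $w$
with conditional probability at most $1/2$ given any past. Apply this to consecutive disjoint
windows.

4. For $s<t$, the equality $Z_{s+1}^{s+\ell}=Z_{t+1}^{t+\ell}$ forces $Z_{t+1}^{t+\ell}$ to be one
particular $\cF_t$-measurable word. Its probability is therefore at most $C\theta^\ell$.
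\end{proof}

Part 1 gives $H>0$. In either parsing, a phrase $Z_{t+1}^{t'}$ with $t\le2N$ has length at most
$R_N$. From now on $L=\lceil A\log N\rceil$, where the constant $A$ is so large that
$\theta^L,\lambda^L\le N^{-3}$.

Define the information in a letter and in an interval by
$$
\iota_t=-\log p^{Z_{-\infty}^{t-1}}(Z_t),\qquad
\iota(s,t]=\sum_{s<i\le t}\iota_i=-\log p^{Z_{-\infty}^s}(Z_{s+1}^t).
$$
Then $E\iota_t=H$ and $E[\iota_t^q|\cF_{t-1}]\le C$. The next lemma is a martingale
approximation in the manner of Gordin~\cite{go69}.

\begin{lem} \label{info}
There is a bounded function $v$ of the past such that
$$
X_t=\iota_t-H+v(Z_{-\infty}^t)-v(Z_{-\infty}^{t-1})
$$
is a stationary ergodic martingale difference sequence for $(\cF_t)$. Moreover
$\sup_n|S_n-\sum_{t=1}^nX_t|\in L^q$. In particular $\sigma^2$ exists and equals $EX_1^2$.
\end{lem}

\begin{proof}
Under $P^x$, the ratio $p(Z_1^n)/p^x(Z_1^n)$ is a nonnegative supermartingale that starts at $1$
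and is at least $1/C$. So $\sup_n|\iota(0,n]+\log p(Z_1^n)|$ has an exponential tail, uniformly
in $x$. Next,
$$
-\log p(Z_1^n)=\sum_{k=1}^n\log\frac{p(Z_{k+1}^n)}{p(Z_k^n)} .
$$
The $k$-th term is a nonnegative function of $Z_k^\infty$ with mean at most $\log|\cZ|$. By
(\ref{mix}), $E^x\iota(0,n]$ is within $C$ of a number independent of $x$. Hence it is within $C$
of its own mean $nH$.

For $0<\beta<1$ put $v_\beta(x)=\sum_{t\ge1}\beta^{t-1}E^x[\iota_t-H]$. Summation by parts gives
$|v_\beta|\le C$, and $v_\beta(x)=E^x[\iota_1-H+\beta v_\beta(xZ_1)]$. For each word $w$, the map
sending $f$ to $x\mapsto p^x(w)f(xw)$ is bounded on $L^2$ of the law of the past, by
stationarity. It is therefore weakly continuous. A weak limit point $v$ of $v_\beta$ as
$\beta\uparrow1$ thus satisfies $|v|\le C$ and $v(x)=E^x[\iota_1-H+v(xZ_1)]$. This is the
martingale property. Ergodicity follows from (a).
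\end{proof}

A \emph{dictionary} is a finite nonempty set $D$ of words that is closed under taking subwords,
the empty word included. Put
$$
\tau_D=\min\{\ell\ge1:Z_1^\ell\notin D\},\qquad d(D,D')=\sum_{w\in D\triangle D'}p(w).
$$
Since $\tau_D$ is the number of prefixes of $Z_1^\infty$ in $D$, we have
$E^x|\tau_D-\tau_{D'}|\le Cd(D,D')$.

The following lemma solves a Poisson equation for parsing with a fixed dictionary. The point is
that $C$ does not depend on the dictionary. The proof combines the vanishing discount method of
stochastic control with the monotonicity that underlies the optimality of greedy
parsing~\cite{ck96}.

\begin{lem} \label{poisson}
For every dictionary $D$ there are a number $m(D)\ge1$ and a function $u_D$ of the past such that
$|u_D|\le C$ and
\begin{equation} \label{poisson-eq}
E^x\big[\tau_D+u_D(xZ_1^{\tau_D})\big]=m(D)+u_D(x).
\end{equation}
Furthermore, $|m(D)-m(D')|\le Cd(D,D')$.
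\end{lem}

\begin{proof}
Let $e(a)=\min\{t>a:Z_{a+1}^t\notin D\}$. Since $D$ is closed under subwords, $e$ is
nondecreasing. Write $e^j$ for its $j$-th iterate, and for $0<\beta<1$ put
$$
W_a=\sum_{j\ge0}\beta^{e^j(a)-a}.
$$
The sequence $(W_a)$ is bounded and stationary, and $W_a$ is a function of $Z_{a+1}^\infty$.
Because $e^j(a)\le e^j(a+1)$, the variable $f_a=W_a-\beta W_{a+1}$ is nonnegative. Its mean is
$\rho=(1-\beta)EW_0\in(0,1]$. Now $W_0=\sum_{a\ge0}\beta^af_a$, so (\ref{mix}) shows that
$$
u_\beta(x)=\rho^{-1}(EW_0-E^xW_0)\quad\mbox{satisfies}\quad|u_\beta|\le C\sum_{a\ge0}\lambda^{a+1}.
$$
Write $\tau=\tau_D$. Taking $E^x$ in the identity $W_0=1+\beta^\tau W_\tau$ and rearranging gives
$$
E^x\Big[\frac{1-\beta^\tau}{1-\beta}+\beta^\tau u_\beta(xZ_1^\tau)\Big]=\frac1\rho+u_\beta(x).
$$
As $\tau$ is bounded, $1/\rho$ stays bounded as $\beta\uparrow1$. A weak limit along a
subsequence, as in Lemma~\ref{info}, gives (\ref{poisson-eq}).

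Since $u_D$ is bounded, all integers $\ell,\ell'\ge0$ satisfy
\begin{equation} \label{lip}
\big|\ell+u_D(xZ_1^\ell)-\ell'-u_D(xZ_1^{\ell'})\big|\le C|\ell-\ell'| .
\end{equation}
So if we replace $\tau_D$ by $\tau_{D'}$ in (\ref{poisson-eq}), the error is at most $Cd(D,D')$.
Parse $Z_1^\infty$ with $D'$, and let $a_k$ be the end of the $k$-th phrase. Summing over these
phrases gives $|Ea_k-km(D)|\le C+Ckd(D,D')$. The case $D=D'$ shows that $Ea_k/k\to m(D')$. Divide
by $k$ and let $k\to\infty$.
\end{proof}

Let $D_t$ be the dictionary of all subwords of $Z_1^t$.

\begin{lem} \label{stable}
Let $N\le t\le2N$.
\begin{enumerate}
\item Let $0\le s\le s'\le t$ with $s'-s\le N/4$, and let $D'$ consist of the subwords of $Z_1^s$
and those of $Z_{s'+1}^t$. Then $\|d(D_t,D')\|_q\le C(s'-s+L)/N$.
\item $\|m(D_t)-Em(D_t)\|_q\le C\sqrt{L/N}$.
\item $p_{\max}=\max\{p(w):w\notin D_N\}$ satisfies $\|p_{\max}\|_q\le CN^{-3/4}$.
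\end{enumerate}
\end{lem}

\begin{proof}
1. The words of $D_t$ longer than $L$ have total probability at most $CN\theta^L\le CN^{-2}$.
Choose an interval $J\subset(0,t]$ of length at least $N/4$ that is disjoint from $(s-L,s'+L]$.
Every remaining word of $D_t\setminus D'$ is a prefix of $Z_i^{i+L-1}$ for some $i\in(s-L,s']$, and
it does not occur in $Z_J=(Z_k:k\in J)$. Let $U_i$ be the sum of $p(w)$ over the prefixes $w$ of
$Z_i^{i+L-1}$ that do not occur in $Z_J$. By Lemma~\ref{words}(1), $U_i$ is at most $C$ times the
probability of the shortest of them. By mixing and Lemma~\ref{words}(3) and (2),
$$
EU_i^q\le C\sum_wp(w)^{q+1}e^{-\kappa Np(w)}\le CN^{-q}.
$$
Sum over $i$ using Minkowski's inequality.

2. Let $\cG_k=\sigma(Z_1^{kL})$, and consider the $O(N/L)$ martingale differences
$E[m(D_t)|\cG_k]-E[m(D_t)|\cG_{k-1}]$. Let $D^{(k)}$ be the dictionary $D'$ of Part 1 for the
interval $(s,s']=((k-1)L,(k+1)L]\cap(0,t]$. By Part 1 and Lemma~\ref{poisson},
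$\|m(D_t)-m(D^{(k)})\|_q\le CL/N$. The variable $m(D^{(k)})$ lies in $[1,CN]$ by
(\ref{poisson-eq}), and it depends only on $Z_1^{(k-1)L}$ and $Z_{(k+1)L+1}^t$. By (\ref{mix}), its
conditional expectations given $\cG_k$ and $\cG_{k-1}$ differ by at most $CN\lambda^L$. So each
martingale difference has norm at most $CL/N$, and (\ref{burk}) applies.

3. By Lemma~\ref{words}, $Ep_{\max}^q\le C\sum_wp(w)^qe^{-\kappa Np(w)}\le CN^{1-q}$, and $q\ge4$.
\end{proof}

For a set $\cA$ of words closed under prefixes, let
$\partial\cA=\{wz\notin\cA:w\in\cA,\ z\in\cZ\}$. The last lemma says that a phrase carries
$\log N+O(1)$ nats.

\begin{lem} \label{phrase}
There is a function $\Gamma\ge1$ of $Z_1^{2N}$, with $E\Gamma\le C$, that has the following
property. Let $\cA$ be closed under prefixes, with $D_N\subset\cA\subset D_{2N}\cup\cS$, where $\cS$
contains at most $\ell$ words of each length $\ell$. Then, for every such $\cA$ and almost every $x$,
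$$
\sum_{w\in\partial\cA}p^x(w)\,|\log(Np^x(w))|^q\le\Gamma .
$$
Consequently $|Hm(D_t)-\log N|\le C\Gamma^{1/q}$ for $N\le t\le2N$.
\end{lem}

\begin{proof}
For $y\ge0$ put
$$
g_1(y)=\sum_{w\in D_{2N}}\min\{p(w),e^{-y}/N\},\qquad
g_2(y)=\sum_{w\notin D_N,\ Np(w)>e^y}p(w).
$$
We have $P(w\in D_{2N})\le\min\{1,2Np(w)\}$. So Lemma~\ref{words}(2), applied to
$f(s)=\min\{1,2s\}(e^{-y}/s)^{1/2}$, gives $Eg_1(y)\le Ce^{-y/2}$. Lemma~\ref{words}(3) and (2) give
$Eg_2(y)\le Ce^{-y/2}$.

The words $w\in\partial\cA$ with $Np^x(w)>Ce^y$ have total $p^x$-probability at most $Cg_2(y)$.
Those with $Np^x(w)<e^{-y}$ have total $p^x$-probability at most
$$
C\sum_{w\in\cA}\min\{p(w),e^{-y}/N\}
\le Cg_1(y)+C\sum_\ell\ell\,\theta^{\ell/2}e^{-y/2}.
$$
We can therefore take $\Gamma=C+C\int_0^\infty(1+y)^{q-1}(g_1(y)+g_2(y))\,dy$.

Finally let $D$ be a possible value of $D_t$. Optional stopping in Lemma~\ref{info}, followed by
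(\ref{poisson-eq}), gives
$$
-\sum_{w\in\partial D}p^x(w)\log p^x(w)=HE^x\tau_D+O(1)=Hm(D)+O(1).
$$
The last assertion follows from the first with $\cA=D_t$.
\end{proof}

\subsection{Proof of Theorem~\ref{gen-approx}} \label{main-proof}

\emph{Step 1: blocks.} We first work on $[N,2N]$. Let $B$ be an integer with
$\sqrt N\le B\le N/4$, and put
$$
T_b=\min\{N+bB,2N\},\qquad\mu_b=Hm(D_{T_b}),\qquad\bar\mu_b=E\mu_b .
$$
By Lemmas~\ref{poisson}--\ref{phrase},
\begin{equation} \label{mubar}
\bar\mu_b=\log N+O(1),\qquad|\bar\mu_{b+1}-\bar\mu_b|\le CB/N .
\end{equation}
We say that $j$ belongs to block $b=b(j)$ if $T_b\le t_j<T_{b+1}$, and we write
$\tau_j=t_{j+1}-t_j$. There are at most $2N/B$ blocks. Phrases are distinct, so at most $CN^{1/4}$
of them are shorter than $\log N/(4\log|\cZ|)$. Hence, surely,
\begin{equation} \label{count}
\mbox{each block contains at most $CB/\log N$ indices $j$.}
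\end{equation}

\emph{Step 2: one phrase.} For $j$ in block $b$, define
\begin{align*}
\phi_b(t)&=v(Z_{-\infty}^t)+Hu_{D_{T_b}}(Z_{-\infty}^t),\\
\eta_j&=\iota(t_j,t_{j+1}]-\mu_b+\phi_b(t_{j+1})-\phi_b(t_j).
\end{align*}
Condition on $\cF_{t_j}$ and write $t=t_j$. The next phrase is the shortest prefix of
$Z_{t+1}^\infty$ outside the set $\cA_t$ of all prefixes of the periodic sequences
$$
Z_{t-k+1}^tZ_{t-k+1}^tZ_{t-k+1}^t\cdots,\qquad1\le k\le t .
$$
The prefixes of length at most $k$ make up $D_t$. The others form a set $\cS_t$ with at most $\ell$
words of each length $\ell$. Since $\phi_b$ is bounded, Lemma~\ref{phrase} gives
\begin{equation} \label{eta-moment}
E[|\eta_j|^q|\cF_{t_j}]\le C\Gamma .
\end{equation}

Let $\tau_j^0\le\tau_j$ be the length the phrase would have if the dictionary $D_{T_b}$ were used.
Then
$$
E[\tau_j-\tau_j^0|\cF_{t_j}]\le C\sum_{w\in\cA_t\setminus D_{T_b}}p(w)\le C\delta_b,
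$$
where $\delta_b=d(D_{T_b},D_{T_{b+1}})+L^2p_{\max}+N^{-2}$. The last two terms of $\delta_b$ account
for the words of $\cS_t\setminus D_N$ of length at most $L$ and greater than $L$, respectively. By
Lemma~\ref{stable}, $\|\delta_b\|_q\le CB/N$. With $D=D_{T_b}$, we can write
$$
\eta_j=\sum_{t_j<i\le t_{j+1}}X_i
+H\big(\tau_j-m(D)+u_D(Z_{-\infty}^{t_{j+1}})-u_D(Z_{-\infty}^{t_j})\big).
$$
The first sum has conditional mean zero by optional stopping, since $\tau_j$ has finite conditional
mean. The second term would have conditional mean zero if the phrase had length $\tau_j^0$, by
(\ref{poisson-eq}). So (\ref{lip}) gives
\begin{equation} \label{drift}
|E[\eta_j|\cF_{t_j}]|\le C\delta_b .
\end{equation}

Put $\zeta_j=(\eta_j-E[\eta_j|\cF_{t_j}])/\bar\mu_{b(j)}$ when $N\le t_j<2N$, and $\zeta_j=0$
otherwise. These are martingale differences, and at most $CN/\log N$ of them are nonzero. By
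(\ref{eta-moment}),
\begin{equation} \label{zeta}
E\sum_j|\zeta_j|^q\le CN(\log N)^{-q-1}.
\end{equation}
Let $M_n=\sum_{N\le t_j<n}\zeta_j$. The first inequality in (\ref{burk}), H\"older's inequality for
the sum over $j$, and (\ref{zeta}) give
\begin{equation} \label{mart}
\Big\|\max_{N\le n\le2N}|M_n|\Big\|_q\le C\sqrt N(\log N)^{-3/2}.
\end{equation}

\emph{Step 3: counting phrases.} The definition of $\eta_j$ can be rewritten as
$$
1=\frac{\iota(t_j,t_{j+1}]-\eta_j+\phi_b(t_{j+1})-\phi_b(t_j)-(\mu_b-\bar\mu_b)}{\bar\mu_b}.
$$
Sum this over $N\le t_j<n$. With $\gamma_t=1/\bar\mu_b$ for $T_b<t\le T_{b+1}$, we obtain
\begin{equation} \label{decomp}
c_n-c_N=\sum_{N<t\le n}\gamma_t\iota_t-M_n+\mathcal E_n,\qquad N\le n\le2N,
\end{equation}
where
\begin{equation} \label{error}
\max_n|\mathcal E_n|\le\frac{CB}{\log^2N}\sum_b\big(\delta_b+|\mu_b-\bar\mu_b|\big)
+\frac{CN\sup|\phi_b|}{B\log N}+\frac{C\Lambda}{\log N}
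\end{equation}
and $\Lambda=\max_{t_j<2N}\iota(t_j,t_{j+1}]$. The first term in (\ref{error}) comes from
(\ref{count}) and (\ref{drift}). The second arises because the differences of $\phi_b$ telescope
within each block. The third covers the two phrases that straddle $N$ and $n$, and the change of
weight inside phrases that straddle some $T_b$. Indeed each $T_b$ is straddled by at most one
phrase, and by (\ref{mubar}) the total variation of $\gamma_t$ is $O(\log^{-2}N)$.

We have $P(\iota(0,\ell]>(1+\log|\cZ|)\ell)\le e^{-\ell}$. With Lemma~\ref{words}(4), this gives
$P(\Lambda>C\ell)\le CN^2\theta^\ell+2Ne^{-\ell}$, so $\|\Lambda\|_q\le C\log N$. By
Lemma~\ref{stable}(2), the right side of (\ref{error}) therefore has $L^q$ norm at most
$$
C\Big(\frac B{\log^2N}+\frac{\sqrt N}{(\log N)^{3/2}}+\frac N{B\log N}\Big).
$$
Choose $B=\lceil\sqrt{N\log N}\rceil$. All three terms are then $O(\sqrt N(\log N)^{-3/2})$.

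The deterministic coefficients $\gamma_t-1/\log N$ have size and total variation $O(\log^{-2}N)$. By
Lemma~\ref{info}, summation by parts and (\ref{burk}), the partial sums of
$(\gamma_t-1/\log N)(\iota_t-H)$ have a maximum of norm $O(\sqrt N/\log^2N)$. Combining this with
(\ref{mart}), (\ref{decomp}) and Lemma~\ref{info}, we get
\begin{equation} \label{one-scale}
\Big\|\max_{N\le n\le2N}\Big|c_n-c_N-H\sum_{N<t\le n}\gamma_t-\frac{S_n-S_N}{\log N}\Big|\Big\|_q
\le\frac{C\sqrt N}{(\log N)^{3/2}} .
\end{equation}

\emph{Step 4: all scales.} Apply (\ref{one-scale}) with $N=2^i$ for all large $i$. This defines
$\gamma_t=1/(\log t+O(1))$ for large $t$; put $\gamma_t=0$ for the other $t$. Then
$$
a_n=H\sum_{t\le n}\gamma_t=\frac{Hn}{\log n}+O\Big(\frac n{\log^2n}\Big).
$$
Let $2^k\le n\le2^{k+1}$, and add the estimates for $i\le k$. Their right sides sum to
$O(2^{k/2}k^{-3/2})$. The increments of $S$ on the $i$-th scale have a maximum of norm $O(2^{i/2})$.
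So replacing each denominator $\log2^i$ by $\log n$ costs at most
$C\sum_{i\le k}2^{i/2}(k+1-i)/(ik)\le C2^{k/2}k^{-2}$. This proves (\ref{approx}) with $a_n$ in place
of $Ec_n$. Since $ES_n=O(1)$, taking expectations gives $Ec_n=a_n+O(\sqrt n(\log n)^{-3/2})$. This
proves (\ref{approx}) and the formula for the mean.

For the almost sure statement, take $q>1/\eps$ and apply Markov's inequality and the Borel--Cantelli
lemma along $N=2^k$. \qed

\subsection{Proof of Theorem~\ref{gen-CLT}}

Let $(X_t)$ be any stationary ergodic martingale difference sequence with
$EX_1^2=\sigma^2\in(0,\infty)$. Then $\sum_{t\le n}X_t/(\sigma\sqrt n)$ is asymptotically standard
normal~\cite{hh80}, and $\limsup\sum_{t\le n}X_t/\sqrt{2\sigma^2n\log\log n}=1$ almost
surely~\cite{st70}. By Lemma~\ref{info}, the same statements hold for $S_n$. Theorem~\ref{gen-approx}
transfers them to $(c_n-Ec_n)\log n$. The case $q=2$ of (\ref{approx}) gives the variance. \qed

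\subsection{An Alternative for Condition (b)}

Let $N_n$ be the number of words of length $n$ with positive probability, and let
$H_{\rm top}=\lim n^{-1}\log N_n$, so that $H\le H_{\rm top}$. For Markov chains, criteria of the
following kind are in \cite{yu53,ko97}.

\begin{thm} \label{alt}
Under Condition (a), $\sigma>0$ if and only if $H<H_{\rm top}$. In particular, if every word has
positive probability, then $\sigma>0$ unless $Z$ is uniform i.i.d.
\end{thm}

\begin{proof}
By (\ref{mix}) there is $g$ such that every word of positive probability can follow almost every
past after a gap of $g$ letters. Hence $N_n^k\le N_{k(n+g)}$, and so $\log N_n\le(n+g)H_{\rm top}$.

If $\sigma>0$, the CLT gives $P(S_n\ge\sigma\sqrt n)\ge1/10$ for large $n$. Then
$N_n\ge e^{nH+\sigma\sqrt n}/10$, which forces $H<H_{\rm top}$.

If $\sigma=0$, then $X_t=0$, so $\iota(0,n+g]\le nH+C$ almost surely. Thus at most $e^{nH+C}$ words of
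length $n+g$ can follow a given past. By the choice of $g$ we get $N_n\le e^{nH+C}$, and so
$H=H_{\rm top}$.

Finally, $H=\log|\cZ|$ only for the uniform i.i.d.\ source.
\end{proof}

\section{Proofs of the Main Results}

\subsection{Proofs of Theorems~\ref{HMM-approx}, \ref{HMM-CLT} and~\ref{HMM-LIL}}

Let $\pi$ be the stationary law of $Y$. Under (I), $|\Delta^k(y,y')-\pi(y')|\le C\lambda^k\pi(y')$ for
some $\lambda<1$ and all $k\ge1$. For $A'\in\sigma(Z_k^\infty)$,
$$
P(A'|\cF_0)=\sum_{y,y'}P(Y_0=y|\cF_0)\,\Delta^k(y,y')\,P(A'|Y_k=y').
$$
Condition (a) follows, and Theorems~\ref{gen-approx} and~\ref{gen-CLT} apply. \qed

\subsection{Proofs of Theorem~\ref{uniform} and Corollary~\ref{all}}

Here $\iota_t=H=\log r$. In Lemmas~\ref{info} and~\ref{poisson} we may take $v=0$, $u_D=0$ and
$m(D)=\sum_{w\in D}r^{-|w|}$. We need two finer estimates. Given a constant $K$, call a length $\ell$
\emph{central} if $|\ell-\log_rN|\le K$.

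\begin{lem} \label{chen}
Let $\ell$ be central. Let $w,w'$ be the words of length $\ell$ read from a uniform i.i.d.\ sequence at
two starting positions $k\ge1$ apart. Take one or two further uniform i.i.d.\ strings, independent of
each other and of $(w,w')$, of total length $t\le2N$. Then, with constants depending on $K$,
\begin{align*}
P(w\mbox{ is absent from them})&=e^{-tr^{-\ell}}+O(L/N),\\
P(w\mbox{ and }w'\mbox{ are both absent from them})&=e^{-2tr^{-\ell}}+O(r^{-k}+L/N).
\end{align*}
\end{lem}

\begin{proof}
We prove the second formula; the first is the same with one word. Condition on $(w,w')$. For each of
the two words and each position in the strings, consider the event that the word occurs there. Call two
events neighbors if their positions overlap. Each event is independent of the family of its
non-neighbors. By \cite[Theorem 1]{agg89}, the probability that none occurs is within $b_1+b_2$ of
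$e^{-\omega}$. Here $\omega=2tr^{-\ell}+O(L/N)$ is the sum of their probabilities, $b_1=O(L/N)$ is the sum
of products of probabilities over pairs of neighbors, and $b_2$ is the sum of joint probabilities over
pairs of distinct neighbors.

Two neighbors overlapping in $i$ letters have joint probability $r^{i-2\ell}$ if the words agree on the
overlap, and $0$ otherwise. Now average over $(w,w')$. Agreement means that two segments of length $i$ of
an i.i.d.\ sequence coincide. This has probability $r^{-i}$ unless they are the same segment. The
exception occurs only for the relative position that $w,w'$ have in their own sequence, and there the
joint probability is $r^{-\ell-k}$. Hence $Eb_2=O(L/N+r^{-k})$.
\end{proof}

\begin{lem} \label{finer}
$\Var m(D_t)=o(L/N)$, uniformly for $N\le t\le2N$.
\end{lem}

\begin{proof}
We use the martingale in the proof of Lemma~\ref{stable}(2). Now $m(D^{(k)})$ does not involve the
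$k$-th block of letters, which is independent of the others. So the $k$-th martingale difference has
variance at most $\Var\xi$, where $\xi=m(D_t)-m(D^{(k)})$. It suffices to show that
$\Var\xi=o(L^2/N^2)$, uniformly over those $k$ whose removed interval $(s,s']$ satisfies
$(s-2L,s'+2L]\subset(0,t]$; only $O(1)$ values of $k$ are left out. Since $N\xi/L$ is bounded in $L^4$, it
is enough to show that it is close to a deterministic number in probability.

Write $\xi=\sum_\ell r^{-\ell}\xi_\ell$, where $\xi_\ell$ counts the words of length $\ell$ in
$D_t\setminus D^{(k)}$. Using the interval $J$ from Lemma~\ref{stable} and Lemma~\ref{words}(3), we get
$E\xi_\ell\le C(L+\ell)\exp(-\kappa Nr^{-\ell})$. So the mean contribution of the noncentral lengths to
$N\xi/L$ tends to $0$ as $K\to\infty$, uniformly in $N$.

Let $\ell$ be central. Except with probability $O(L^2/N)$, all words of length $\ell$ inside
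$(s-2L,s'+2L]$ are distinct. In that case $\xi_\ell$ is the number of windows of length $\ell$ that meet
$(s,s']$ and whose word is absent from both $Z_1^{s-L}$ and $Z_{s'+L+1}^t$. These two strings are
independent of the windows. By Lemma~\ref{chen}, the latter count has variance $O(L)=o(L^2)$. Let
$N\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Repeat Section~\ref{main-proof} with $q=4$ and $B=\lceil\sqrt N\rceil$. Now $\phi_b=0$. By
Lemma~\ref{finer}, the right side of (\ref{error}) is $o(\sqrt N(\log N)^{-3/2})$ in $L^2$. The sum
$\sum\gamma_t\iota_t$ in (\ref{decomp}) is deterministic. Adding the dyadic scales, we obtain numbers $a_n$
such that
\begin{equation} \label{unif-decomp}
\Big\|c_n-a_n+\sum_{t_j<n}\zeta_j\Big\|_2=o(s_n).
\end{equation}
Here, on the scale $[N,2N)$, we have $\zeta_j=H(\tau_j-E[\tau_j|\cF_{t_j}])/\bar\mu_{b(j)}$. We put
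$\zeta_j=0$ on the finitely many initial scales.

We compute the conditional variances on one scale. For $j$ in block $b$, the probability
$P(\tau_j\le\ell|\cF_{t_j})$ is within $C\delta_b$ of the fraction of words of length $\ell$ that are absent
from $D_{T_b}$. Lemma~\ref{chen}, with $k\ge\ell$, gives the first two moments of this fraction. It shows
that for central $\ell$ the fraction is $\exp(-T_br^{-\ell})+o(1)$ in probability. Lemma~\ref{phrase} gives
\begin{equation} \label{tau-moment}
E[|\tau_j-\log_rN|^4|\cF_{t_j}]\le C\Gamma,
\end{equation}
which controls the noncentral lengths. Therefore
$$
\max_{j:\,b(j)=b}\big|\Var(\tau_j|\cF_{t_j})-V(T_b)\big|\to0
$$
in probability, uniformly in $b$. The convergence also holds in $L^1$, because the left side is at most
$C\Gamma^{1/2}$.

By (\ref{count}) and (\ref{tau-moment}), $E\sum_j|\tau_j-\log_rN|\le CN/\log N$ on this scale. Also $V(t)$
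is uniformly continuous in $\log t$. It follows that, in $L^1$ and uniformly for $N\le n\le2N$,
\begin{align*}
\sum_{N\le t_j<n}E[\zeta_j^2|\cF_{t_j}]
&=\frac1{(\log_rN)^3}\sum_{N\le t_j<n}V(T_{b(j)})\,\tau_j+o\Big(\frac N{\log^3N}\Big)\\
&=\frac1{(\log_rN)^3}\sum_{N<t\le n}V(t)+o\Big(\frac N{\log^3N}\Big).
\end{align*}
Summing over the scales gives $s_n^{-2}\sum_{t_j<n}E[\zeta_j^2|\cF_{t_j}]\to1$ in $L^1$. By (\ref{zeta}),
$E\sum_{t_j<n}\zeta_j^4=o(s_n^4)$. These two facts are the hypotheses of the martingale CLT
\cite[Corollary 3.1]{hh80}, with Lyapunov's condition in place of Lindeberg's. So
$s_n^{-1}\sum_{t_j<n}\zeta_j$ is asymptotically standard normal. It has mean $0$, and its variance tends to
$1$. The theorem now follows from (\ref{unif-decomp}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{all}]
After discarding letters of probability zero, every word has positive probability. By Theorem~\ref{alt},
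either Theorem~\ref{HMM-CLT} or Theorem~\ref{uniform} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{LZ78}}

The chain satisfies Condition (I), so Lemmas~\ref{words} and~\ref{info} are available. In this subsection
phrases are those of the 1978 parsing. We use the digital search trees of \cite{as88,js95}, and the tail
symbols of \cite{js20}. The trees are placed on independent stacks, in the spirit of Diaconis and
Fulton~\cite{df91}, and a balance equation controls how far each stack is used.

\emph{Step 1: independent stacks.} Let $\nu\ge1$ be the order of the chain. Choose $\delta>0$ so that any
$\nu$ letters have conditional probability at least $\delta$ given any past. Only $O(1)$ phrases are shorter
than $\nu$; call the others \emph{long}. The \emph{type} of a long phrase is its first $\nu$ letters, and its
\emph{tail} is the $\nu$ letters that follow it. For $a\in\cZ^\nu$ and a word $w$ beginning with $a$, put
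$p_a(w)=p(w)/p(a)$.

For each $a$, independently, take an i.i.d.\ sequence of infinite strings, each a copy of the chain started
with $a$. Let $w^a_k$ be the shortest prefix of the $k$-th string that has length at least $\nu$ and differs
from $w^a_1,\dots,w^a_{k-1}$. Let $b^a_k$ be the next $\nu$ letters of that string.

We generate $Z_1^\infty$ phrase by phrase. The first $\nu$ letters of the remaining text, together with the
earlier phrases, determine whether the next phrase is long. If it is the $k$-th long phrase of type $a$, let it
be $w^a_k$, with tail $b^a_k$. If it is not long, draw the further letters needed from separate randomness. By
the strong Markov property, this produces the chain together with its parsing.

Let $K_a(m)$ be the number of phrases of type $a$ among the first $m$ long phrases. Let $J(m)$ be $-\log p$ of
the text up to the end of the tail of the $m$-th long phrase. Put
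$$
N^a_b(k)=\#\{i\le k:b^a_i=b\},\qquad G^a(k)=-\sum_{i\le k}\log p_a(w^a_ib^a_i).
$$
With $O(1)$ exceptions, the tail of a long phrase is the type of the next one. Hence
\begin{equation} \label{balance}
K_b(m)=\sum_aN^a_b(K_a(m))+O(1),\qquad J(m)=\sum_aG^a(K_a(m))+O(1).
\end{equation}

\emph{Step 2: a single stack.} Fix $a$ and omit it from $w^a_k$ and $b^a_k$. Let $\cT_k=\{w_1,\dots,w_k\}$,
with $\partial\cT_k$ the set of one-letter extensions of its words that lie outside it. For $k\ge1$, given the
first $k$ strings, $w_{k+1}$ has law $p_a$ on $\partial\cT_k$.

The time at which a word $w$ enters the tree is a sum of independent geometric variables. Their means are
$1/p_a(w')$, where $w'$ runs over the prefixes of $w$ of length at least $\nu$. By Lemma~\ref{words}(1), this
time has $L^{q+1}$ norm at most $C/p_a(w)$. The parent of $w$ has probability at most $Cp_a(w)$, so it lies in
$\cT_k$ with probability at most $Ckp_a(w)$. Thus
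$$
P(w\in\partial\cT_k)\le C\min\{(kp_a(w))^{-q-1},\,kp_a(w)\}.
$$
Lemma~\ref{words}(2) now gives, for all $k\ge1$,
\begin{equation} \label{dst}
\|p_a(w_k)\|_q\le C/k,\qquad\|\log(kp_a(w_k))\|_q\le C .
\end{equation}

Let $\cT_k^{(i)}$ be the tree built from the first $k$ strings with the $i$-th omitted. We claim that
$\cT_k=\cT_k^{(i)}\cup\{y\}$ for a word $y$ such that $(\cT_k^{(i)},y)$ has the law of $(\cT_{k-1},w_k)$. For
$k=i$ this is immediate. Suppose it holds for $k$, and let the next string leave $\cT_k^{(i)}$ at $y'$. Given
$\cT_k^{(i)}$, the words $y$ and $y'$ are independent and have the same law. If $y'\ne y$, both trees gain $y'$
and the extra word is still $y$. If $y'=y$, the smaller tree gains $y$, and the extra word becomes $y$ followed
by one step of the chain. So, given $\cT_k^{(i)}$ and $y'$, the new extra word has the law of the exit point of an
independent string from $\cT_k^{(i)}\cup\{y'\}$. This proves the claim.

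Let $f_k$ be either $\mathbf 1\{b_k=b\}$ or $-\log(kp_a(w_kb_k))$. By (\ref{dst}), $\|f_k\|_q\le C$. Up to a
deterministic term, the conditional mean of $f_{k+1}$ given the first $k$ strings is
$$
\Phi(\cT_k)=\sum_{w\in\partial\cT_k}p_a(w)F(w).
$$
In the first case $F(w)$ is the conditional probability of the tail $b$. In the second case it is $-\log p_a(w)$
plus the conditional entropy of the tail. In both cases $|F(wz)-F(w)|\le C$ for each letter $z$. So adding a word
$y$ to the tree changes $\Phi$ by at most $Cp_a(y)$. By the claim and (\ref{dst}),
$\|\Phi(\cT_k)-\Phi(\cT_k^{(i)})\|_q\le C/k$ for $k\ge2$. Reveal the $k$ independent strings one at a time and apply
(\ref{burk}), to get $\|\Phi(\cT_k)-E\Phi(\cT_k)\|_q\le C/\sqrt k$.

Split $f_k-Ef_k$ into a martingale difference and $\Phi(\cT_{k-1})-E\Phi(\cT_{k-1})$, and sum over $k$. With
$n^a_b(k)=EN^a_b(k)$ and $g^a(k)=EG^a(k)$, we conclude that
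$$
Q_m=1+\max_{a,b}\max_{k\le m}\big(|N^a_b(k)-n^a_b(k)|+|G^a(k)-g^a(k)|\big)
$$
satisfies $\|Q_m\|_q\le C\sqrt m$ for every $q$. Also, by (\ref{dst}),
\begin{equation} \label{g-inc}
g^a(k)-g^a(k-1)=\log k+O(1).
\end{equation}

\emph{Step 3: stability of the balance equation.} The increments $n^a_b(k)-n^a_b(k-1)$ are at least $\delta$, and
their sum over $b$ is $1$. By (\ref{balance}),
\begin{equation} \label{balance2}
K_b(m)=\sum_an^a_b(K_a(m))+O(Q_m),\qquad\mbox{and so}\qquad K_b(m)\ge\delta m-CQ_m .
\end{equation}
Take an independent copy of the whole construction, marked with a tilde. Put $Q=Q_m+\tilde Q_m$ and
$e_a=K_a(m)-\tilde K_a(m)$, so that $\sum_ae_a=0$. Subtracting the two balance equations gives
$$
e_b=\sum_ae_a\Theta_{ab}+O(Q),
$$
where the row $\Theta_{a\cdot}$ is an average of increments of $n^a_\cdot$. Thus $\Theta$ is a stochastic matrix with
entries at least $\delta$. Such a matrix contracts vectors of sum zero by the factor $1-\delta$ in $\ell^1$. Therefore
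$\sum_a|e_a|\le CQ$.

Let $g(m)=\sum_ag^a(K_a(m))$. If $Q\le\kappa m$, all the counts lie in $[\delta m/2,m]$. Then (\ref{g-inc}) and
$\sum_ae_a=0$ give $|g(m)-\tilde g(m)|\le CQ$. Otherwise $|g(m)-\tilde g(m)|\le CQ\log(m+1)$. In both cases
$$
|g(m)-\tilde g(m)|\le CQ+CQ^2\log(m+1)/m .
$$
On each dyadic range of $m$, the maximum of the last term has $L^q$ norm $O(\log(m+1))$. Put $\bar g(m)=Eg(m)$.
Averaging over the copy and using (\ref{balance}), we obtain
\begin{equation} \label{J}
\Big\|\max_{m\le M}|J(m)-\bar g(m)|\Big\|_q\le C\sqrt M .
\end{equation}
By (\ref{balance2}), $P(\min_aK_a(m)<\delta m/2)\le C/m$. So (\ref{g-inc}) also gives
\begin{equation} \label{gbar}
\bar g(m)-\bar g(m-1)=\log m+O(1).
\end{equation}

\emph{Step 4: inversion.} Let $N\le n\le2N$, and let $m=c_n'+O(1)$ be the number of long phrases that begin in $Z_1^n$.
Phrases are distinct, so $m\le CN/\log N$ surely. Transition probabilities are bounded below, so
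$J(m)=nH+S_n+O(R_N)$.

By (\ref{gbar}), we can choose a deterministic $m_n$, of order $n/\log n$, with $\bar g(m_n)=nH+O(\log n)$. The average of
$\log k$ over the integers between $m$ and $m_n$ is $\log m_n+O(1)$. Hence (\ref{J}), (\ref{gbar}) and
Lemma~\ref{words}(4) yield
$$
(m-m_n)\big(\log n+O(\log\log n)\big)=S_n+\mathcal E_n',
\qquad\Big\|\max_{N\le n\le2N}|\mathcal E_n'|\Big\|_q\le C\sqrt{N/\log N}.
$$
By Lemma~\ref{info}, $\|\max_{n\le2N}|S_n|\|_q\le C\sqrt N$. This proves (\ref{approx}) for $c_n'$ with the centering
$m_n$. Taking expectations allows us to replace $m_n$ by $Ec_n'$.

If $Z$ is not uniform i.i.d., then $\sigma>0$ by Theorem~\ref{alt}. The variance, the CLT and the LIL then follow from
(\ref{approx}) exactly as they did for $c_n$. \qed

\end{document}
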